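# A short proof of Kutoyants' theorem on the one-step MLE-process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutoyants' theorem states that the one-step MLE-process for an ergodic diffusion is uniformly consistent, satisfies a functional central limit theorem, and is asymptotically efficient for all polynomial losses. We deduce all three statements, under the original hypotheses, from one non-asymptotic inequality, which we prove using only basic stochastic calculus. A short induction treats the $k$-step process with a learning interval of length $T^\delta$, $\delta>1/(k+1)$. An example shows that the two-step process need not be efficient when $\delta\le 1/3$.

## 1. Statement and previous work

Let $\Theta\subset\mathbb R^d$ be open and bounded. Under $\mathbf P_\theta$ we observe a stationary real diffusion
$$dX_t=S(\theta,X_t)\,dt+\sigma(X_t)\,dW_t$$
whose marginal density is
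$$f(\theta,x)=\frac{\varphi(\theta,x)}{G(\theta)\,\sigma(x)^2},\qquad 
\varphi(\theta,x)=\exp\int_0^x\frac{2S(\theta,y)}{\sigma(y)^2}\,dy .$$
Here $G$ is the normalizing constant. A dot denotes differentiation in $\theta$. We use the following regularity conditions of [1].

* **(R1)** $S$ is $C^2$ in $\theta$, and $|S|,|\dot S|,|\ddot S|,|\sigma|,|\sigma|^{-1}$ are bounded by a polynomial in $|x|$ that does not depend on $\theta$.
* **(R2)** $\limsup_{|x|\to\infty}\sup_{\theta}\operatorname{sgn}(x)S(\theta,x)/\sigma(x)^2<0$.
* **(R3)** The Fisher information $I(\theta)=\int \dot S\dot S^\top\sigma^{-2}f\,dx$ is uniformly positive definite on $\Theta$.

As in [1], a preliminary estimator $\bar\theta=\bar\theta_N\in\Theta$ is computed from $(X_s)_{s\le N}$. For every compact $A\subset\Theta$ and every $p>0$ it satisfies
$$\sup_{N\ge1}\ \sup_{\theta\in A}\ \mathbf E_\theta\big|\sqrt N(\bar\theta-\theta)\big|^p<\infty. \tag{P}$$

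For $t\ge N$ and $a\in\Theta$ put
$$F_t(a)=a+\frac{I(a)^{-1}}{t}\int_N^t\frac{\dot S(\bar\theta,X_s)}{\sigma(X_s)^2}\,\big[dX_s-S(a,X_s)\,ds\big].$$
The Itô integral here does not involve $a$, so any random value of $a$ may be substituted. The **one-step MLE-process** is $\theta^\star_t=F_t(\bar\theta)$.

**Theorem 1** (Kutoyants [1, Theorem 1]). *Assume (R1)–(R3) and (P). Let $N=T^\delta$ with $\frac12<\delta<1$, and let $T\to\infty$.*

**(i)** *For every compact $A\subset\Theta$ and every $\nu>0$,*
$$\sup_{\theta\in A}\mathbf P_\theta\Big(\sup_{N\le t\le T}|\theta^\star_t-\theta|>\nu\Big)\to0 .$$

**(ii)** *For every $\tau_*\in(0,1)$, the process $\eta_T(\tau)=\tau\sqrt T\,I(\theta)^{1/2}(\theta^\star_{\tau T}-\theta)$ converges in law in $C([\tau_*,1],\mathbb R^d)$, under $\mathbf P_\theta$, to a standard Wiener process.*

**(iii)** *For all $\theta_0\in\Theta$, $\tau\in(0,1]$ and $p>0$, with $\zeta\sim\mathcal N(0,\mathrm{Id})$,*
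$$\lim_{\nu\to0}\ \lim_{T\to\infty}\ \sup_{|\theta-\theta_0|<\nu}\mathbf E_\theta\big|\sqrt{\tau T}\,I(\theta_0)^{1/2}(\theta^\star_{\tau T}-\theta)\big|^p=\mathbf E|\zeta|^p .$$
*That is, the Hájek–Le Cam bound is attained.*

### Previous work

The one-step correction and its linearization go back to Le Cam [2]. Kamatani and Uchida [3] iterated it to improve slowly converging initial estimators for diffusions.

The proof in [1] treats the three assertions separately. Part (i) has its own decomposition and tail estimates. Part (ii) uses a second decomposition, central limit theorems for ordinary and for stochastic integrals, moment bounds from [4], and a series of remainder estimates. Part (iii) is left to a "more detailed analysis".

Later papers carry the method to other models. The proofs in [5, 6, 7] concern a fixed $\tau$, with remainders controlled in probability. Analogues of all three assertions for a hidden Ornstein–Uhlenbeck process are in [8]. I know of no other proof of Theorem 1 itself.

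### What is new

We estimate $t(\theta^\star_t-\theta)$ once, on the whole interval $[N,T]$ and in every $L^p$. Let $M_t=\int_0^t \dot S(\theta,X_s)\sigma(X_s)^{-1}dW_s$ be the score at the true parameter. We show that for all $1\le N\le T$, $\theta\in A$ and $p\ge2$,
$$\Big\|\sup_{N\le t\le T}\big|t(\theta^\star_t-\theta)-I(\theta)^{-1}M_t\big|\Big\|_{L^p(\mathbf P_\theta)}\le C_{p,A}\Big(\sqrt N+\frac TN\Big). \tag{$\star$}$$
The right side is $o(\sqrt T)$ exactly when $\sqrt T\ll N\ll T$, which is the range of Theorem 1.

This removes the separate arguments. Part (i) follows on dividing by $t\ge N\gg\sqrt T$. Part (ii) reduces to the invariance principle for $M$, and the uniform integrability needed for (iii) is contained in $(\star)$.

Ergodicity enters through a single bound on $\langle M\rangle_t-tI(\theta)$, which both controls the remainder and identifies the limit. No central limit theorem for ordinary integrals is used. Two hypotheses of [1], identifiability and asymptotic normality of $\bar\theta$, are not needed.

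### Tools

We quote only four textbook facts [9].

1. The Burkholder–Davis–Gundy (BDG) inequality: for $p\ge2$, $\|\sup_{t\le T}|\int_0^tH\,dW|\|_p\le C_p\|\int_0^T|H|^2ds\|_{p/2}^{1/2}$.
2. Itô's formula, which holds for $v\in C^1(\mathbb R)$ with $v'$ locally absolutely continuous (see also [10]).
3. Kolmogorov's criterion: continuous processes that start at $0$ and satisfy $\mathbf E|Y(\tau)-Y(\tau')|^4\le C|\tau-\tau'|^2$ form a tight family in $C[0,1]$.
4. Lévy's theorem: a continuous process $Y$ starting at $0$ is a standard Wiener process if $Y(\tau)$ and $Y(\tau)Y(\tau)^\top-\tau\,\mathrm{Id}$ are martingales.

The Poisson equation in Lemma 2(c) is a classical device [4], also used in [1]. The use of facts 3 and 4 below is the standard proof of the martingale invariance principle.

## 2. Proof of Theorem 1

Fix a compact $A\subset\Theta$. Let $\theta\in A$ be the true value, and let $1\le N\le T$. The letter $C$ denotes constants, and $Q$ denotes functions of the form $C(1+x^2)^m$ with $m\in\mathbb N$. Both may change from line to line, but they never depend on $\theta$, $N$ or $T$. Write
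$$g_a=\frac{\dot S(a,\cdot)}{\sigma},\qquad \Delta_a=\frac{S(a,\cdot)-S(\theta,\cdot)}{\sigma},\qquad g=g_\theta,\qquad \bar g=g_{\bar\theta},\qquad I=I(\theta).$$
Inside time integrals, functions of $x$ are evaluated at $X_s$.

We write **$Y=\mathcal O(r)$ on $J$** if $\|\sup_{t\in J}|Y_t|\|_p\le C_p\,r$ for every $p\ge 2$, and likewise for a single random variable. Thus (P) says that $u:=\bar\theta-\theta=\mathcal O(N^{-1/2})$. By Cauchy–Schwarz, $\mathcal O(r)\,\mathcal O(r')=\mathcal O(rr')$.

If $H$ is progressively measurable and $\sup_s\|H_s\|_p\le C_p\,r$ for every $p\ge2$, then Minkowski's inequality and BDG give
$$\int_0^tH\,ds=\mathcal O(rT),\qquad \int_0^tH\,dW=\mathcal O(r\sqrt T)\qquad\text{on }[0,T]. \tag{1}$$

### 2.1. Three facts about the model

**Lemma 2.**

**(a)** *$\sup_s\|Q(X_s)\|_p\le C_p$. In particular, by (1), $M=\mathcal O(\sqrt T)$ on $[0,T]$.*

**(b)** *For $a\in\Theta$ and $w=a-\theta$,*
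$$|I(a)-I|\le C|w|,\qquad |g_a-g|\le|w|\,Q,\qquad |\Delta_a-g^\top w|\le|w|^2Q .$$

**(c)** *$\int_0^t(gg^\top-I)\,ds=\mathcal O(\sqrt T)$ on $[0,T]$.*

*Proof.* By (R1) and (R2) there are $c,L>0$ such that $2\operatorname{sgn}(x)S/\sigma^2\le-c+C\,\mathbf 1_{|x|\le L}$ on $\Theta\times\mathbb R$. Integrating, we get, for every parameter value,
$$\varphi(y)\le Ce^{-c|y-x|}\,\varphi(x)\qquad\text{whenever $x$ lies between $0$ and $y$.} \tag{2}$$

(a) By (2), $\varphi(y)\le Ce^{-c|y|}$. By (R1), $|\dot\varphi|\le Q\varphi$ and $G\ge\int_0^1\varphi\,\sigma^{-2}\ge1/C$. Hence $|\dot G|\le C$ and $f+|\dot f|\le Qe^{-c|x|}$ on $\Theta\times\mathbb R$. Stationarity now gives (a).

(b) The last bound also shows, by differentiation under the integral, that $I(\cdot)$ and its derivative are bounded on $\Theta$. Let $r_A=\operatorname{dist}(A,\mathbb R^d\setminus\Theta)>0$. For $|w|<r_A$ the three inequalities follow from Taylor's formula. For $|w|\ge r_A$ they hold because their left sides are at most $C$, $Q$ and $Q$.

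(c) Let $h$ be an entry of $gg^\top-I$, so that $|h|\le Q$ and $\int hf\,dx=0$. Define $v$ by $v(0)=0$ and
$$v'(x)=\frac2{\varphi(x)}\int_{-\infty}^x\frac{h\varphi}{\sigma^2}\,dy=-\frac2{\varphi(x)}\int_x^{\infty}\frac{h\varphi}{\sigma^2}\,dy .$$
Apply (2) to the first expression when $x\le0$ and to the second when $x\ge0$. This gives $|v'|\le Q$, and hence $v^2\le Q$. Since $\frac12\sigma^2v''+Sv'=h$, Itô's formula gives
$$\int_0^th\,ds=v(X_t)-v(X_0)-\int_0^t\sigma v'\,dW .$$
The last term is $\mathcal O(\sqrt T)$ by (a) and (1). Itô's formula for the polynomial $Q$, with (a) and (1), gives $Q(X_t)=\mathcal O(T)$ on $[0,T]$. Since $v^2\le Q$, we also have $v(X_t)=\mathcal O(\sqrt T)$ on $[0,T]$. ∎

### 2.2. The estimate

Theorem 1 needs only the case $a_t=\bar\theta$, $\varepsilon=N^{-1/2}$ of the next statement. The general case has the same proof and is used in Section 3.

**Proposition 3.** *Let $J\subset[N,T]$ be an interval and let $\varepsilon\le N^{-1/2}$. Let $(a_t)$ be a measurable $\Theta$-valued process with $a_t-\theta=\mathcal O(\varepsilon)$ on $J$. Then*
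$$t\,\big(F_t(a_t)-\theta\big)=I^{-1}M_t+\mathcal O\Big(\sqrt N+\sqrt{T/N}+\varepsilon T/\sqrt N\Big)\qquad\text{on }J .$$

*Proof.* Let $a\in\Theta$ and $w=a-\theta$. Substituting the equation for $dX$ into $F_t$ gives
$$tI(a)\big(F_t(a)-\theta\big)=tI(a)w+\int_N^t\bar g\,dW-\int_N^t\bar g\,\Delta_a\,ds .$$
Subtract $M_t$ and regroup:
$$
\begin{aligned}
tI(a)\big(F_t(a)-\theta\big)-M_t={}&\big[NI(a)w-M_N\big]+\int_N^t(\bar g-g)\,dW\\
&+\Big[\int_N^t(I-gg^\top)\,ds\Big]w+\int_N^t\rho_a\,ds ,
\end{aligned}
\tag{3}
$$
where
$$\rho_a=(I(a)-I)w-(\bar g-g)\,g^\top w-\bar g\,(\Delta_a-g^\top w).$$
By Lemma 2(b), $|\bar g-g|\le|u|\,Q$ and $|\rho_a|\le(|u|+|w|)\,|w|\,Q$.

Identity (3) holds for all $a$ and $t$ simultaneously, so we may put $a=a_t$. On $J$, its four terms are then, in order:

* $\mathcal O(\sqrt N)$, because $N\varepsilon\le\sqrt N$ and $M_N=\mathcal O(\sqrt N)$;
* $\mathcal O(\sqrt{T/N})$, by (1) with $H_s=\mathbf 1_{s>N}(\bar g-g)(X_s)$;
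* $\mathcal O(\varepsilon\sqrt T)$, by Lemma 2(c);
* $\mathcal O(\varepsilon T/\sqrt N)$, because it is at most $(|u|+|w|)\,|w|\int_0^TQ\,ds$.

Multiply (3) by $I(a_t)^{-1}$, which is bounded by (R3). By Lemma 2(a) and (b),
$$I(a_t)^{-1}M_t-I^{-1}M_t=I(a_t)^{-1}\big(I-I(a_t)\big)I^{-1}M_t=\mathcal O(\varepsilon\sqrt T).$$
Since $\varepsilon\sqrt T\le\sqrt{T/N}$, the proposition follows. ∎

Take $a_t=\bar\theta$, $\varepsilon=N^{-1/2}$ and $J=[N,T]$. As $\sqrt{T/N}\le T/N$, we obtain $(\star)$.

### 2.3. The three assertions

Let $N=T^\delta$ with $\frac12<\delta<1$, so that $\sqrt N+T/N=o(\sqrt T)$. By $(\star)$ and Lemma 2(a),
$$t(\theta_t^\star-\theta)=\mathcal O(\sqrt T)\qquad\text{on }[N,T]. \tag{4}$$

**(i)** Dividing (4) by $t\ge T^\delta$ gives $\theta^\star_t-\theta=\mathcal O(T^{1/2-\delta})$ on $[N,T]$. Apply Markov's inequality.

**(ii)** We allow $\theta=\theta_T\in A$ to vary with $T$. Put $Y_T(\tau)=T^{-1/2}I^{-1/2}M_{\tau T}$ for $0\le\tau\le1$. By $(\star)$, $\sup_{N/T\le\tau\le1}|\eta_T-Y_T|\to0$ in $L^2$. It therefore suffices to show that $Y_T$ converges in law to a standard Wiener process.

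By BDG and Lemma 2(a), $\mathbf E|Y_T(\tau)-Y_T(\tau')|^4\le C|\tau-\tau'|^2$, so the family $(Y_T)$ is tight. Both $Y_T$ and $Y_TY_T^\top-\langle Y_T\rangle$ are martingales. By Lemma 2(c), $\langle Y_T\rangle(\tau)=\tau\,\mathrm{Id}+\mathcal O(T^{-1/2})$. Since fourth moments are bounded, the martingale property passes to the limit: for every limit point $Y$, both $Y$ and $YY^\top-\tau\,\mathrm{Id}$ are martingales. By Lévy's theorem, $Y$ is a standard Wiener process.

**(iii)** Let $A=\{\theta:|\theta-\theta_0|\le\nu\}$, with $\nu$ so small that $A\subset\Theta$. The normalized error in (iii) equals $\tau^{-1/2}I(\theta_0)^{1/2}I(\theta)^{-1/2}\eta_T(\tau)$, and by (4) all its moments are bounded. We proved (ii) along arbitrary $\theta_T\in A$. So whenever $\theta_T\to\theta$ in $A$, the risk at $\theta_T$ converges to
$$R(\theta)=\mathbf E\big|I(\theta_0)^{1/2}I(\theta)^{-1/2}\zeta\big|^p .$$
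As $A$ is compact and $R$ is continuous, the risk converges to $R$ uniformly on $A$. Letting $\nu\to0$ gives $R(\theta_0)=\mathbf E|\zeta|^p$. This completes the proof of Theorem 1. ∎

## 3. Shorter learning intervals

An iterate may leave $\Theta$, where $F_t$ is undefined. We therefore put $[a]=a$ for $a\in\Theta$ and $[a]=\bar\theta$ otherwise, and define
$$\theta^{(0)}_t=\bar\theta,\qquad \theta^{(k)}_t=F_t\big([\theta^{(k-1)}_t]\big).$$
Then $\theta^{(1)}=\theta^\star$. The process $\theta^{(2)}$ is the two-step MLE-process of [1] wherever the latter is defined.

Theorem 2 of [1] asserts (i)–(iii) for $\theta^{(2)}$ when $\frac14<\delta\le\frac12$. (The factor $I^{-1/2}$ in its definition of $\eta$ should read $I^{1/2}$.) The later papers [6, 7] use two steps only for $\delta>\frac13$, and [7] prescribes three steps for $\frac14<\delta\le\frac13$. We prove that these ranges are valid, and then show that the restriction $\delta>\frac13$ for two steps cannot be removed.

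**Theorem 4.** *Assume (R1)–(R3) and (P). Let $k\ge1$ and $N=T^\delta$. The process $\theta^{(k)}$ satisfies (i) for every $\delta\in(0,1)$. It satisfies (ii) and (iii) for $\frac1{k+1}<\delta<1$.*

In (ii) we set $\eta_T=0$ if an earlier iterate leaves $\Theta$, so that the paths are continuous. By (i), the probability of this event tends to zero.

*Proof.* Let $1\le N\le T$ be arbitrary. Fix $\kappa\in(0,1)$ and put
$$J=[\max(N,\kappa T),\,T],\qquad \varepsilon_k=\max\big(T^{-1/2},N^{-(k+1)/2}\big)\le N^{-1/2}.$$
Constants may now depend on $k$ and $\kappa$. We claim that $\theta^{(k)}-\theta=\mathcal O(\varepsilon_k)$ on $J$.

For $k=0$ this is (P). Suppose it holds for $k-1$. We have $|[a]-\theta|\le C|a-\theta|$ for all $a$, because $\Theta$ is bounded and $r_A>0$. So Proposition 3 applies with $\varepsilon=\varepsilon_{k-1}$ and gives
$$t(\theta^{(k)}_t-\theta)=I^{-1}M_t+\mathcal O\big(\sqrt N+\sqrt{T/N}+TN^{-(k+1)/2}\big)\qquad\text{on }J. \tag{5}$$
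Dividing by $t\ge\kappa T$ proves the claim for $k$.

For fixed $N$ the estimators do not depend on $T$. Apply the claim with $\kappa=\frac12$ and each horizon $2^{-j}T\ge N$, $j\ge0$. This covers $[N,T]$ by at most $1+\log_2T$ intervals. Hence $\theta^{(k)}-\theta=\mathcal O\big(N^{-1/2}(1+\log_2T)\big)$ on $[N,T]$, which gives (i).

If $\frac1{k+1}<\delta<1$, the remainder in (5) is $o(\sqrt T)$. The proofs of (ii) and (iii) in Section 2.3 then apply with (5) in place of $(\star)$, taking $\kappa<\tau_*$ and $\kappa<\tau$ respectively. ∎

**Proposition 5.** *For $0<\delta\le\frac13$, assertions (ii) and (iii) can fail for $\theta^{(2)}$, even when the model and the preliminary estimator satisfy all the hypotheses of [1].*

*Proof.* Take $\Theta=(-1,1)$ and
$$dX_t=(e^\theta-X_t)\,dt+dW_t .$$
Then $I(\theta)=e^{2\theta}$ and (R1)–(R3) hold. The identifiability condition of [1] holds because $|e^a-e^\theta|\ge|a-\theta|/e$. The statistic
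$$V=\frac1N\Big(X_N-X_0+\int_0^NX_s\,ds\Big)$$
equals $e^\theta+W_N/N$. Put $\bar\theta=\log V$ if $1/e<V<e$, and $\bar\theta=0$ otherwise. On compacts, $|\bar\theta-\theta|\le C|W_N|/N$, so (P) holds. By the delta method, $\bar\theta$ is asymptotically normal, uniformly on compacts.

Let $\theta=0$, $u=\bar\theta$ and $Z=(W_T-W_N)/T$. Then $(\sqrt N u,\sqrt TZ)$ converges in law to a pair $(\xi,\zeta)$ of independent standard normal variables, and
$$F_T(a)=a+e^{u-2a}\big[Z-(1-N/T)(e^a-1)\big].$$
Since $T\ge N^3$, we have $Z=O_P(N^{-3/2})$ and $N/T\le N^{-2}$. The first step gives
$$w:=F_T(u)=u-1+e^{-u}+O_P(N^{-3/2})=\tfrac12u^2+O_P(N^{-3/2}).$$
Thus $w\in\Theta$ with probability tending to one, and the second step gives
$$\theta^{(2)}_T=w+\big(1+u+O_P(N^{-1})\big)\big(Z-w+O_P(N^{-2})\big)=Z-\tfrac12u^3+O_P(N^{-2}).$$

If $\delta=\frac13$, then $\sqrt T\,\theta^{(2)}_T$ converges in law to $\zeta-\frac12\xi^3$. This limit has variance $19/4$, whereas $I(0)^{-1}=1$. If $\delta<\frac13$, then $N^{3/2}\theta_T^{(2)}$ converges in law to $-\frac12\xi^3$, so $\sqrt T\,|\theta^{(2)}_T|\to\infty$ in probability. In both cases (ii) fails, and by Fatou's lemma (iii) fails for $p=2$. ∎

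The obstruction is visible in the proof of Theorem 2 in [1]. Its last remainder has order $T^{-(\gamma+\delta-1)/2}$ with $\gamma<2\delta$, and this can tend to zero only if $\delta>\frac13$.

## References

[1] Yu. A. Kutoyants, *On multi-step MLE-process for ergodic diffusion*, arXiv:1504.01869 (April 2015). All statements about [1] refer to this version. I have not compared it with the journal version, Stochastic Process. Appl. 127 (2017).

[2] L. Le Cam, *On the asymptotic theory of estimation and testing hypotheses*, Proc. Third Berkeley Symposium, vol. I, 1956.

[3] K. Kamatani and M. Uchida, *Hybrid multi-step estimators for stochastic differential equations based on sampled data*, Stat. Inference Stoch. Process. 18 (2015).

[4] Yu. A. Kutoyants, *Statistical Inference for Ergodic Diffusion Processes*, Springer, 2004.

[5] Yu. A. Kutoyants and A. Motrunich, *On multi-step MLE-process for Markov sequences*, arXiv:1601.08174.

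[6] A. S. Dabye, A. A. Gounoung and Yu. A. Kutoyants, *Method of moments estimators and multi-step MLE for Poisson processes*, arXiv:1806.06378.

[7] Yu. A. Kutoyants, *On parameter estimation of hidden ergodic Ornstein–Uhlenbeck process*, arXiv:1902.08500.

[8] Yu. A. Kutoyants, *Hidden ergodic Ornstein–Uhlenbeck process and adaptive filter*, arXiv:2304.08857.

[9] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991, Sections 2.4, 3.3 and 3.7.

[10] M. Ondreját and J. Seidler, *An elementary proof of the generalized Itô formula*, Math. Slovaca 75 (2025), 205–214.
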